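\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin},1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\case}[1]{\smallskip\textsc{#1:}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}
\title{Arbitrary monoids and the Bienvenu--Geroldinger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pf(H)$ be the monoid of finite subsets of a monoid $H$ that contain the identity. Tringali and Yan attached to each isomorphism $f\colon\Pf(H)\to\Pf(K)$ a bijection $g\colon H\to K$, and proved that $g$ is an isomorphism if $H$ and $K$ are cancellative and one of them is torsion.

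We describe $g$ with no hypothesis on $H$ or $K$. For all $x,y\in H$, either $g$ maps $\{1,x,y,xy\}$ onto $\{1,g(x),g(y),g(x)g(y)\}$, or $f$ reverses exactly one of $x$ and $y$ and we have $g(x)g(xy)=g(y)$ or $g(xy)g(y)=g(x)$. Moreover, a reversed element must behave like an element of a valuation monoid. If $H$ has no such element, this characterizes all monoids $K$ with $\Pf(K)\cong\Pf(H)$. In particular, it does so for every torsion monoid $H$, and more generally whenever each element of $H$ has a regular power.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a monoid (our conventions are listed at the end of this section). The finite subsets of $H$ that contain the identity form a monoid $\Pf(H)$ under the product $XY=\{xy:x\in X,\ y\in Y\}$. This is the \textsf{reduced finitary power monoid} of Fan and Tringali \cite{FT}. A conjecture of Bienvenu and Geroldinger on numerical monoids \cite{BG}, proved in \cite{TY1}, has grown into the following problem.

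\begin{question}\label{q}
How are two monoids $H$ and $K$ related if $\Pf(H)\cong\Pf(K)$?
\end{question}

Tringali and Yan \cite{TY} showed that every isomorphism $f\colon\Pf(H)\to\Pf(K)$ has a \textsf{pullback}, that is, a bijection $g\colon H\to K$ with $f(\{1,x\})=\{1,g(x)\}$ for all $x$. Their main theorem says that $g$ is an isomorphism when both monoids are cancellative and one is torsion. Peng et al.\ \cite{P} have since reached the same conclusion for any two groups, and Rago \cite{R3} has answered Question \ref{q} for any two commutative cancellative monoids.

There are two known obstructions to $g$ being an isomorphism. The first is that setwise multiplication cannot distinguish between $xy=1$, $xy=x$, and $xy=y$ (cf.\ \cite[Examples 1.2]{TY1}). Call a bijection $g\colon H\to K$ with $g(1)=1$ a \textsf{weak isomorphism} if
\begin{equation}\label{good}
\{1,g(x),g(y),g(xy)\}=\{1,g(x),g(y),g(x)g(y)\}
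\end{equation}
for all $x,y\in H$. Any such map induces an isomorphism $X\mapsto g[X]$ from $\Pf(H)$ to $\Pf(K)$, since $XY$ is the union of the sets $\{1,x,y,xy\}$ with $x\in X$ and $y\in Y$. For instance, a left zero semigroup and a right zero semigroup of the same size become weakly isomorphic when identities are adjoined. Between cancellative monoids, weak isomorphisms are isomorphisms.

The second obstruction is that $f$ may \textsf{reverse} an element $x$ of infinite order, by sending $\{1,x,x^3\}$ to $\{1,g(x)^2,g(x)^3\}$. This accounts for Rago's non-isomorphic valuation monoids with isomorphic power monoids \cite{R1,R3}.

We prove that there is no other obstruction, whatever $H$ and $K$ are. More precisely, Eq.~\eqref{good} can fail only if exactly one of $x$ and $y$ is reversed, and then $g(x)g(xy)=g(y)$ or $g(xy)g(y)=g(x)$. In addition, every reversed element is a \emph{valuation element}, a restrictive condition that refers to $H$ alone (Definition \ref{def:val} and Theorem \ref{main}). Consequently, if $H$ has no valuation elements and $K$ is arbitrary, then $\Pf(H)\cong\Pf(K)$ if and only if $H$ and $K$ are weakly isomorphic (Corollary \ref{cor}). This applies to all torsion monoids and all groups, so it contains the isomorphism theorems of \cite{TY} and \cite{P}.

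The shape of the result comes from Rago \cite{R3}, who introduced reversed elements and proved the corresponding statements for commutative cancellative monoids. We also borrow the method of counting solutions to set equations from \cite{TY,R3}. A division into finite cycles and infinite orbits similar to ours appears in the work of Damele and Loi \cite{DL} on the semigroup of \emph{all} non-empty subsets. Their arguments use singletons and infinite sets, which are not available here.

\subsection*{Generalities}
Throughout, $H$ and $K$ are arbitrary monoids, $f\colon\Pf(H)\to\Pf(K)$ is an isomorphism, $g$ is its pullback, and $X':=f(X)$. Whenever $x,y\in H$ are given, we set
\[
z:=xy,\qquad a:=g(x),\qquad b:=g(y),\qquad c:=g(z),
\]
and call $(x,y)$ \textsf{good} if Eq.~\eqref{good} holds. We let $\NN=\{0,1,\dots\}$, $U_x:=\{1,x\}$, $x^S:=\{x^s:s\in S\}$ for $S\subseteq\NN$, and $\gen x:=x^{\NN}$. The \textsf{order} of $x$ is $|\gen x|$. If it is finite, the \textsf{index} $m\ge0$ and the \textsf{period} $d\ge1$ of $x$ are minimal with $x^{m+d}=x^m$, and the group $x^m\gen x$ is the \textsf{kernel} of $\gen x$. We say that $y$ lies on an \textsf{$x$-cycle} of length $d$ if $d$ is the least positive integer with $x^dy=y$.

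Unknown sets always range over $\Pf(H)$ or $\Pf(K)$. An equation $AZB=C$ has finitely many solutions $Z$, and $f$ preserves their number. We argue \emph{by symmetry} when we replace $f$ with $f^{-1}$, and \emph{dually} when we pass to the opposite monoids. We use the following known results.
\begin{enumerate}[label=(F\arabic*)]
\item The pullback exists and preserves orders \cite[Corollary 3.3 and Proposition 4.1]{TY}.
\item The only non-trivial automorphism of the reduced finitary power monoid of $(\NN,+)$ is $S\mapsto\max S-S$; see \cite[Theorem 1]{By} and \cite[Theorem 3.2]{TY2}.
\item For a finite cyclic group $G$, every automorphism of $\Pf(G)$ is induced by an automorphism of $G$ \cite[Theorem 13]{R2}.
\end{enumerate}

\section{Preliminaries on cyclic submonoids and their orbits}

A set $X\in\Pf(H)$ lies in $\gen x$ if and only if $XU_x^i=U_x^j$ for some $i,j$. Hence $f$ maps $\Pf(\gen x)$ onto $\Pf(\gen a)$, and $g[\gen x]=\gen a$. If $x$ has infinite order, then by (F2) either $(x^S)'=a^S$ for all finite $S\ni0$, or $(x^S)'=a^{\max S-S}$ for all such $S$. In the latter case $x$ is \textsf{reversed}. In both cases $g(x^k)=a^k$ for all $k$. We put $\eps:=-1$ if $x$ is reversed, and $\eps:=1$ for every other $x\in H$.

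\begin{lemma}\label{cyclic}
Let $x\in H$ have finite order $n$, index $m$, and period $d$.
\begin{enumerate}
\item $g(x^k)=a^k$ for $0\le k<n$.
\item If $n\ge4$ or $d\ge3$, then $g$ restricts to an isomorphism $\gen x\to\gen a$.
\item If $m\le1$ and $x^d\in X\in\Pf(\gen x)$, then $X'=g[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $n\ge2$, and let $\tilde m$ and $\tilde d$ be the index and period of $a$. As in \cite[Sect.~2]{TY}, consider $U_{x^k}U_x^{j-1}$ for $1\le k<n$ and $j\ge1$. This is a power of $U_x$ if $j\ge k$. For $j<k$, it can be a power of $U_x$ only if it contains $x^j$ and $x^{k-1}$. That forces $j\ge m$ and $j\ge d$, and under these conditions the set equals $\gen x$. So the least $j$ giving a power of $U_x$ is $\min(k,\max(m,d))$, and $f$ preserves this number. Its largest value $q:=\min(n-1,\max(m,d))$ is therefore the same for $x$ and $a$, and
\begin{equation}\label{powers}
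g(x^k)=a^k\quad\text{for all }k<q,\text{ and for all }k<n\text{ if }q=n-1.
\end{equation}
Note that $q=n-1$ exactly when $m\le1$ or $d=1$. In particular, (i) holds for $n\le3$.

Suppose $d\ge3$. If $m=0$, then $a^{n-1}=g(x^{n-1})$ has order $n$. This rules out $\tilde m=1$ and $\tilde d=1$, so $\tilde m=0$ and (ii) follows. By symmetry, we may now assume $m,\tilde m\ge1$. Eq.~\eqref{powers} gives $g(v^{d-1})=g(v)^{d-1}$ for every $v$ of period $d$, and $v^{d-1}$ again has period $d$. Thus $g(x^s)=a^s$ for a power $s\ge n$ of $d-1$. The element $a^s$ lies in the kernel and has order $d+1$, so $d\mid\tilde d$. By symmetry $d=\tilde d$, and hence $m=\tilde m$. As $x^s$ generates the kernel of $\gen x$, Eq.~\eqref{powers} for $x$ and for $x^s$ yields (i) and (ii).

If $d\le2$ and $n\ge4$, then $\tilde d\le2$ by symmetry, and $m=q=\tilde m$. The at most two elements of the kernel have distinct orders, so (i) and (ii) hold again.

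In (iii), if $d\le2$, then $X$ is $U_{x^d}$ or $\gen x$. If $d\ge3$, identify $\gen x$ with $\gen a$ by (ii). The sets in question are those with $XU_{x^d}=X$, and they form a copy of the reduced finitary power monoid of the kernel. Since $f$ fixes $U_xU_{x^d}$, it fixes them all by (F3).
\end{proof}

Let $x$ have infinite order, and call $h\in H$ \textsf{visible} (for $x$) if $\gen xh$ is infinite. Let $\Omega$ be the set of pairs $(k,h)$, with $k\in\ZZ$ and $h$ visible, where $(k,h)$ and $(l,v)$ are identified if $x^{N+k}h=x^{N+l}v$ for large $N$. The group $\ZZ$ acts freely on $\Omega$ by $(k,h)+1:=(k+1,h)$; we call its orbits \textsf{lines}. This action commutes with the partial right action of $H$ given by $(k,h)v:=(k,hv)$, which is defined when $hv$ is visible. Put $\om:=(0,1)$, so that $\om x=\om+1$.

An equality between points includes the assertion that they are defined, and $pY$ denotes the set of those $py$, with $y\in Y$, that are defined. The same construction for $a\in K$ gives $\tilde\Omega$ and $\tom$. The first step of the next proof adapts \cite[Lemma 4]{R3}.

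\begin{lemma}\label{shape}
Let $x$ have infinite order and let $X\in\Pf(H)$. There is a bijection $\sigma\colon\om X+\ZZ\to\tom X'+\ZZ$ such that $\sigma(p+1)=\sigma(p)+\eps$ and $\sigma[\om X]=\tom X'$.
\end{lemma}

\begin{proof}
Put $t:=x^{N!}$, with $N$ large. Then $t^2h=th$ for each invisible $h\in X$, the product $th$ depends only on $\om h$ for visible $h\in X$, and the sets $\om t^iX$ are pairwise disjoint. For $j=2,3$, the equation $U_tZ=U_t^jX$ splits into a visible and an invisible part, and the latter does not depend on $j$. Let $V$ be the visible part of $X$. The visible part of $Z$ must be $V\cup tV$ for $j=2$, and it is $V\cup t^2V$ together with any subset of $tV$ for $j=3$. The two numbers of solutions thus have ratio $2^{|\om X|}$. It follows that $|\om X|=|\tom X'|$.

Applying this to $x^SX$, we get $|\om X+S|=|\tom X'+\eps S|$ for all finite non-empty $S\subseteq\ZZ$. By inclusion--exclusion, the number of $p$ with $p+S\subseteq\om X$ equals the number of $q$ with $q+\eps S\subseteq\tom X'$. By descending induction on $|S|$, the number of lines that meet $\om X$ in a set of the form $p+S$ equals the number of lines that meet $\tom X'$ in a set of the form $q+\eps S$. Matching these lines gives $\sigma$.
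\end{proof}

\begin{lemma}\label{orbit}
Let $x,y\in H$.
\begin{enumerate}
\item If $\gen xy$ and $\gen ab$ are finite, then $\gen xy\setminus\gen x$ and $\gen ab\setminus\gen a$ have the same size $k$. If $k\ge2$ and one of these sets is a cycle, so is the other.
\item If $\gen xy$ is infinite and $\gen ab$ is finite, then $xy=x$ and $ab=b$.
\item If $x$ is reversed and $\gen xy$ is finite but not a cycle, then $x^{N+1}y=x^Ny$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Count the solutions of $U_x^NZ=U_x^NU_y$ for large $N$. The number of choices for $Z\cap\gen x$ depends only on $\ord x$. For $k\ge1$, the number of choices for $Z\setminus\gen x$ is $2^k-1$ if $y$ lies on a cycle, and $2^{k-1}$ if not. Finally, $k=0$ means $y\in\gen x$.

(ii) By Lemma \ref{shape}, $\om y=\om$. So the equation in (i) has only the solution $U_y$, and counting in $K$ gives $ab=b$. Then $U_a^NZ=U_a^{N+1}U_b$ has only one solution. In $H$, both $\{1,x,y\}$ and $U_xU_y$ solve the corresponding equation. Thus $xy\in\{1,x,y\}$, and $\om xy=\om+1$ leaves only $xy=x$.

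(iii) By (i), (ii), and symmetry, $\gen ab$ is finite and not a cycle. Let $t=N!$ be large, and put $X:=\{1,x,x^{t+1}\}$. As $X'=\{1,a^t,a^{t+1}\}$, both $U_b$ and $\{1,b,a^tb\}$ solve $X'Z=X'U_b$. Hence $XZ=XU_y$ has a solution other than $U_y$. It contains $xy$ or $x^{t+1}y$, so $x^{t+2}y\in\{xy,x^{t+1}y\}$. If $x^{t+2}y=xy$, then $xy$ lies on a cycle and equals $x^{t+1}y$. In both cases $x^{t+2}y=x^{t+1}y$.
\end{proof}

\section{The cycle property}

\begin{proposition}\label{cycle}
Suppose that $y\notin\gen x$ lies on an $x$-cycle of length $d\ge2$. Then $\gen ab$ is a cycle of length $d$. Moreover, $c=ab$ if $x$ is not reversed, and $ac=b$ if it is.
\end{proposition}

\begin{proof}
Put $O:=\gen xy$ and $\tilde O:=\gen ab$. By Lemma \ref{orbit}, $\tilde O$ is a cycle of length $d$ disjoint from $\gen a$. Since $U_x^dU_v=U_x^dU_y$ for all $v\in O$, we have $g[O]=\tilde O$. This settles the case $d=2$, so assume $d\ge3$.

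If $x$ has finite order, then $d$ divides its period, and $g$ is an isomorphism on $\gen x$. Multiplying $x$ by the identity of the kernel of $\gen x$ changes neither $z$ nor $ab$. We may thus assume that $x$ has infinite order or index at most $1$.

Fix a large $r$, and put $n:=2(r-1)d$, $D:=U_x^{d-2}$, and $E:=DU_x^n$. Let $\mathcal S$ be the family of all $S\in\Pf(\gen x)$ with $DS=E$. For $0<i<d$, it contains
\[
S_i:=\{x^l:0\le l\le n,\ l\equiv0\text{ or }i\pmod d\}.
\]
Define $T_i\subseteq\gen a$ in the same way, with subscripts read modulo $d$. Then $S_i'=T_{\eps i}$: use (F2) if $x$ has infinite order, and $S_i=U_{x^i}U_{x^d}^n$ otherwise.

\case{Claim A} There is a bijection $\varphi\colon O\to\tilde O$ such that, for all $v\in O$, we have $\varphi(xv)=a^\eps\varphi(v)$ (where $a^{-1}$ acts on $\tilde O$ as $a^{d-1}$), and $f$ maps $\{S\cup\{v\}:S\in\mathcal S\}$ onto $\{S'\cup\{\varphi(v)\}:S\in\mathcal S\}$.

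\smallskip
The set $N_v:=E\cup Dv$ omits exactly one point of $O$. Put $A_1:=U_{x^d}^rD$ and $A_2:=U_{x^d}^rU_{x^{d-1}}^{d-2}$. The exponents occurring in each $A_i$ form a symmetric set with gaps at most $d$ that misses exactly one residue modulo $d$. Together, these two sets cover $0,\dots,rd$. Each $A_i$ is a left divisor of $N_v$, with a cofactor of the form $U_x^j\cup\{w\}$, $w\in O$.

Since $U_x^dN_v=U_x^dEU_y$, we have $N_v'=T\cup B$ with $T\subseteq E'$ and $\varnothing\ne B\subseteq\tilde O$. Also, $T\supseteq A_1'\cup A_2'$. This gives $T=E'$ if $x$ has finite order. If not, the largest exponent in $T$ is $n+d-2$, and $T$ also contains the translates of $A_1'$ and $A_2'$ that end there; so again $T=E'$. Divisibility by $A_1'$ gives $|B|\ge d-1$, while $B\ne\tilde O$ because $E'\cup\tilde O=(EU_y)'$. Thus $N_v'=E'\cup D'\varphi(v)$ for a bijection $\varphi$. The two families in the claim are the solution sets of $DZ=N_v$ and $D'Z=N_v'$.

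Finally, let $Z_v:=U_x^n\cup\{v\}$. We have $U_xZ_v=U_{x^{d-1}}Z_{xv}$ if $x$ has finite order, and $\{1,x,x^d\}Z_v=\{1,x^{d-1},x^d\}Z_{xv}$ otherwise. Applying $f$ and intersecting with $\tilde O$ gives $\{\varphi(v),a^\eps\varphi(v)\}=\{\varphi(xv),a^{-\eps}\varphi(xv)\}$. As $d\ge3$, the claim follows.

\smallskip
It remains to prove that $\varphi=g$ on $O$. Since every point of $O$ satisfies the hypothesis made on $y$, it suffices to show that $\varphi(y)=b$. Assume the contrary.

\case{Case 1} $y$ has infinite order. The sets $\gen xy^j$, $j\ge0$, are pairwise disjoint. Otherwise $y^{j+l}=x^sy^j$ for some $j,l\ge1$ and $s\ge0$, whence $y^{j+dl}=y^j$. The same holds in $K$. Choose $i$ with $\varphi(y)\notin T_ib$, and let $Z=S\cup\{y\}$ be the preimage of $T_i\cup\{\varphi(y)\}$. Since $1,y\in Z$, the dual of Lemma \ref{shape}, applied to $y$, gives $h,v\in Z'$ and $N\ge1$ with $vb^N=hb^{N+1}$. By disjointness, $h\in T_i$ and $v=\varphi(y)$.

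Every solution $W$ of $WU_b^N=Z'U_b^N$ contains $Z'$, and adding or removing $hb\notin Z'$ gives another solution. So the number of solutions is even. But the solutions of $WU_y^N=ZU_y^N$ are the sets $S\cup B$, where $B$ is a non-empty subset of $\{w\in Sy:wy^N=y^{N+1}\}$. Their number is odd, a contradiction.

\case{Case 2} $y$ has finite order and $\gen y\cap O=\{y\}$. Then $\gen b\cap\tilde O=\{b\}$. From $(S_i\cup\{y\})\gen y=S_i\gen y$ we get $\varphi(y)\in T_{\eps i}\gen b\cap\tilde O=T_{\eps i}b$. Taking $i=1,2$ gives $\varphi(y)=b$.

\case{Case 3} Neither of the above. Let $m\ge1$ be minimal with $y^{m+1}\in O$. Then $y^{m+1}=x^ky$ with $0<k<d$. Hence $y^{dm+1}=y$, so $y$ lies in a finite subgroup with identity $e:=y^{dm}$, and we have $x^ke=y^m$ and $x^de=e$. Likewise, $b$ lies in a finite subgroup. By Lemma \ref{cyclic}, $g$ is an isomorphism on $\gen y$ (if $y^3=y$, then $b$ has order $3$ and period at most $2$, so $b^3=b$).

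If $e\in\gen x$, then $xe=x$, so $S_k=\{1,e,y^m\}$. Lemma \ref{cyclic}(iii) gives $b\in(S_k\cup\{y\})'$, that is, $\varphi(y)=b$. Thus $e\notin\gen x$. By the choice of $m$, the sets $\gen xy^j$ with $0\le j\le m$ are then pairwise disjoint.

We have $(S_k\cup\{y\})U_y^m=S_kU_y^m$. So the distinct points $\varphi(y)$ and $\varphi(y)b^m$ lie in the two-element set $T_{\eps k}U_b^m\cap\tilde O=T_{\eps k}b$. It follows that $\varphi(y)b^m=b$, and hence $\varphi(y)b^{m-1}=g(e)$. If $m=1$, then $e\in O$, and Case 2 gives $\varphi(e)=g(e)=\varphi(y)$, which is absurd as $y\ne e$.

So $m\ge2$. Choose $i\ne k$, put $Z:=S_i\cup\{y\}$, and consider the equation
\[
WU_y^{m-1}=ZU_y^{m-1}=S_iU_y^{m-1}\cup\{y^m\}.
\]
A solution satisfies $W\cap\gen x=S_i$. If $w\in W\cap\gen xy^j$ with $1\le j\le m$, then $wy^{m-j}=y^m$, so $w=y^j$. If $j\ge2$, the left-hand side would contain $y^{m+1}=x^ky\notin S_iy$. Thus $Z$ is the only solution. In $K$, however, $g(e)\notin Z'$ and $g(e)\in Z'U_b^{m-1}$, so $Z'\cup\{g(e)\}$ is a second solution. This contradiction finishes the proof.
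\end{proof}

\section{The transfer property}

In this section $x$ has infinite order. We strengthen Lemma \ref{shape} by marking points of $\Omega$ with sparse sets of integers, which can still be recognized after multiplication.

\begin{proposition}\label{transfer}
There are an ultrapower $\Omega^*$ of $\tilde\Omega$ and injections $\theta$ and $\theta_Y$ ($Y\in\Pf(H)$) from $\Omega$ to $\Omega^*$, each turning addition of $1$ into addition of $\eps$, such that
\begin{equation}\label{theta}
\theta_Y[pY]=\theta(p)Y'\qquad\text{for all }p\in\Omega\text{ and }Y\in\Pf(H).
\end{equation}
\end{proposition}

\begin{proof}
Fix a finite family $\mathcal Y\subseteq\Pf(H)$ and distinct points $p_j=\om h_j$ ($0\le j\le r$), with $h_0=1$. Choose finite sets $S_j\subseteq\NN$, with $0\in S_0$, each of size greater than $(r+1)\max(|Y|,|Y'|)$ for all $Y\in\mathcal Y$. We require that every positive integer be of the form $s-t$, with $s,t\in S_j$, for at most one triple $(j,s,t)$. Put $X:=\bigcup_jx^{S_j}h_j$, and let $\theta$ and $\theta_Y$ be the maps given by Lemma \ref{shape} for $X$ and $XY$. Then
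\[
\om XY=\bigcup\nolimits_j(p_jY+S_j)\quad\text{and}\quad\tom X'Y'=\bigcup\nolimits_j(\theta(p_j)Y'+\eps S_j).
\]
Two sets $p+S_i$ and $q+S_j$ with $(p,i)\ne(q,j)$ share at most one point. Hence $q+S_j\subseteq\om XY$ if and only if $q\in p_jY$, and similarly in $K$. So Eq.~\eqref{theta} holds, with values in $\tilde\Omega$, for $Y\in\mathcal Y$ and $p\in\bigcup_j(p_j+\ZZ)$. Now take the ultrapower along an ultrafilter that contains all final segments of the directed set of these finite choices of points and families.
\end{proof}

Fix these maps and put $u:=\theta(\om)$. We say that $y$ \textsf{moves} a point $p$ if $py$ is defined and differs from $p$. By Eq.~\eqref{theta}, $y$ moves $p$ if and only if $b$ moves $\theta(p)$. We say that $y$ \textsf{flips} $p$ if $\theta_{U_y}(p)\ne\theta(p)$.

\begin{lemma}\label{flip}
Let $y\in H$ and $p\in\Omega$.
\begin{enumerate}
\item If $y$ flips $p$, then $y$ moves $p$ and flips $py$, and $\theta(py)b=\theta(p)$. In this case $p\gen y$ is infinite or a cycle.
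\item If $y$ moves but does not flip $p$, then it does not flip $py$, and $\theta(py)=\theta(p)b$. This equality also holds if $y$ flips $p$ and $py^2=p$.
\item If $p\gen y$ is infinite, then $y$ flips $p$ if and only if $y$ is reversed.
\item If $y$ flips $\om$ and $\om y^2\ne\om$, then $\om yx=\om y+1$ or $\om yx^3\in\om+\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau:=\theta_{U_y}$ and $p_j:=py^j$, so that $\tau[pU_y]=\theta(p)U_b$.

(i) Here $y$ must move $p$, and $\tau(p_1)=\theta(p)\ne\theta(p_1)$. So $y$ flips $p_1$, and $\tau(p_1)=\theta(p_1)b$. By induction, all $p_j$ are defined and $y$ acts injectively on them.

(ii) Here $\tau(p_1)=\theta(p)b$. Suppose that $y$ flips $p_1$. Then $\theta(p)b=\theta(p_1)b$, and by (i) the sets $\{p,p_2\}$ and $\{p_1,p_3\}$ are disjoint, with $p_2\ne p$. Thus $\ord y\ge3$, $g(y^2)=b^2$, and $\theta(p)b^2$ is defined. This point lies in $\theta(p)U_{b^2}\cap\theta(p_1)U_{b^2}$, contradicting Eq.~\eqref{theta} for $Y=U_{y^2}$. So $\theta(p_1)=\tau(p_1)=\theta(p)b$. The last assertion is (i) applied to $p_1$.

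(iii) Let $Y:=\{1,y,y^3\}$. The sets $p_jY$ with $j=3,5,6$ have a common point, so the sets $\theta(p_j)Y'$ do too. If $y$ is reversed and does not flip $p$, then $\theta(p_j)Y'=\theta[\{p_j,p_{j+2},p_{j+3}\}]$. If $y$ flips $p$ and is not reversed, then $\theta(p_j)Y'=\theta[\{p_j,p_{j-1},p_{j-3}\}]$. In neither case is there a common point.

(iv) Parts (i)--(iii), applied to $x$ and $\om$, give $ua=u+1$. Put $p:=\om y$, $S:=\{0,1,3\}$, and $Y:=U_yx^S$. Both $uY'$ and $\theta(p)Y'$ contain $u(x^S)'$, which is a translate of $\eps S$. So for some $q$,
\[
q+S\subseteq\om Y\cap pY=\bigl((\om+S)\cup px^S\bigr)\cap\bigl(px^S\cup pyx^S\bigr).
\]
Assume that $px^3$ is not a point of $\om+\ZZ$; then $px^S$ misses that line. If $q\in\om+\ZZ$, then $q=\om$ and $pyx^S=\om+S$, giving the contradiction $py=\om$. Therefore $px^S=q+S$. So $px=p+k$, where $\{0,k,3k\}$ is a translate of $S$; that is, $k=1$.
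\end{proof}

We have just seen that $ua=u+1$. Furthermore,
\begin{equation}\label{back}
uh=uv\iff\tom h=\tom v\qquad(h,v\in K).
\end{equation}
Indeed, $|uW|=|\tom W|$ for all $W\in\Pf(K)$, by Eq.~\eqref{theta} and Lemma \ref{shape}. After replacing $h,v$ with $ah,av$ if necessary, the common value on the given side of Eq.~\eqref{back} is not the base point. Now take $W=U_h$, $U_v$, and $\{1,h,v\}$.

\begin{lemma}\label{straight}
If neither $x$ nor $y$ is reversed and $y$ moves $\om$, then $\theta(\om y)=ub$.
\end{lemma}

\begin{proof}
Suppose not, and put $p:=\om y$. By Lemma \ref{flip}, $y$ flips $\om$ and $\om\gen y$ is a cycle of length $d\ge3$. For large $n$, the set $x^n\gen y$ is then a cycle of length $d$. Also $x^n\notin\gen y$, or else $y$ and $x$ would have finite order. The dual of Proposition \ref{cycle} gives $g(x^ny)=a^nb$. As $\theta(p+n)\ne ua^nb$, the element $x^ny$ flips $\om$, so $\theta(p)a^nb+n=u$. On the other hand, Lemma \ref{flip}(iv) gives $px^n=px^3+n-3$. So $p\gen x$ is infinite, and $\theta(p)a^n=\theta(px^n)=\theta(px^3)+n-3$. Thus $\theta(px^3)b+2n-3=u$ for all large $n$, which is absurd.
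\end{proof}

\section{Reversed elements and their properties}

\begin{definition}\label{def:val}
For $x\in H$, let $I(x)$ be the set of $y\in H$ such that $\gen xy$ or $y\gen x$ is infinite. We call $x$ a \textsf{valuation element} if it has infinite order and, for all $y,v\in I(x)$:
\begin{enumerate}[label=(V\arabic*)]
\item $xy=yx$;
\item $y\in xH$ or $x\in Hy$;
\item $xy=xv\ne x$ implies $y=v$;
\item $xyv=x$ implies $xy=x$.
\end{enumerate}
\end{definition}

In a commutative cancellative monoid, valuation elements can exist only if the unit group is trivial, and then they are the non-identity pseudo-units of \cite{R3}. For the rest of this section, \emph{$x$ is reversed}. By symmetry, each result also applies to $a$.

\begin{lemma}\label{shift}
We have $px=p+1$ for all $p\in\Omega$.
\end{lemma}

\begin{proof}
We may assume $p=\om y\notin\om+\ZZ$. By Lemma \ref{flip}, $x$ flips every point with an infinite $x$-orbit, so it acts injectively on these points. Hence no $px^n$ lies in $\om+\ZZ$. By Lemma \ref{flip}(ii) and (iv), we are done unless $\theta(p+k)=ug(x^ky)$ for all $k\ge0$, which we now assume.

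For $n\ge1$, put $Y:=U_{x^n}U_y$. The point $ub$ lies in each of $\theta(\om)Y'$, $\theta(\om+n)Y'$, and $\theta(p)Y'$. So $pY=p\{1,y,x^n,x^ny\}$ meets $\om Y\cap(\om+n)Y=\{\om+n,p+n\}$. For large $n$, this means that $px^n=p+n$ or $px^ny\in\{\om+n,p+n\}$. Apply this to $x^ky$ in place of $y$, with $n=m-k$, where $0\le k\le5$ and $m$ is large. We get
\[
px^{m-k}=p+m-k\quad\text{or}\quad px^my\in\{\om+m-2k,\ p+m-k\}.
\]
The second alternative holds for at most two values of $k$. So the first holds for two consecutive values, and this gives $px=p+1$.
\end{proof}

It follows that $px^nv=pv+n$ whenever either side is defined. Consequently, every factor of a visible element is visible, and two elements $v,w$ with $\om v=\om w$ act in the same way on $\Omega$. Also, $y\gen x$ is infinite if $y$ is visible. Together with its dual, this shows that $I(x)$ is the set of visible elements.

\begin{lemma}\label{swap}
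Let $A,C\in\Pf(H)$, and let $B\subseteq\om A$ satisfy $BC=\om AC$. Then $\om\in B$, and every visible element of $A$ lies in $hC$ for some $h\in AC$ with $\om h\in B$.
\end{lemma}

\begin{proof}
Take $t=N!$ so large that the sets $\om ACC+jt$ ($j\in\ZZ$) are pairwise disjoint, that $x^th$ depends only on $\om h$ for visible $h\in ACC$, and that $x^{2t}h=x^th$ for invisible $h\in ACC$. Require the same in $K$. Put $s:=t$ and $X:=\{1,x^s,x^{3t}\}$, and consider the equation $ZC=XAC$. Its image under $f$ has the same form with $s=2t$, and what follows applies to both.

For a solution $Z$ and $j\in\{0,s,3t\}$, let $B_j(Z):=\{p\in\om AC:p+j\in\om Z\}$; then $B_j(Z)C=\om AC$. Put
\[
\lambda(Z):=|B_0(Z)\cap B_s(Z)|,\qquad\mu(Z):=|B_s(Z)\cap B_{3t}(Z)|.
\]
These count the pairs of points of $\om Z$ at distance $s$ and $3t-s$, respectively. By Lemma \ref{shape}, $f$ interchanges $\lambda$ and $\mu$.

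Let $Z^*:=\{h:hC\subseteq XAC\}$ be the largest solution. If $h\in AC$ is visible and $x^jh\in Z^*$ for some $j\in\{0,s,3t\}$, then the choice of $t$ gives $x^ihC\subseteq x^iAC$ for $i=s,3t$. Thus $B_0(Z^*)\subseteq B_s(Z^*)=B_{3t}(Z^*)=:B^*$, and $\max\lambda\le\max\mu$. As the same inequality holds in $K$, all four maxima equal $M:=|B^*|$, and $B_0(Z^*)=B^*$.

Let $\mathcal B:=\{D\subseteq B^*:DC=\om AC\}$, and let $\mathcal B_0\subseteq\mathcal B$ consist of the sets $B_0(Z)$. Let $\alpha\ge1$ be the number of solutions with $\lambda=\mu=M$. In a solution with $\lambda=M$, we may replace $B_{3t}(Z)$ by any member of $\mathcal B$. Indeed, the visible elements of $x^{3t}AC$ are determined by their points in $\Omega$, and an invisible product $x^{3t}hv$ with $h\in AC$ and $v\in C$ equals $x^shv$. So exactly $\alpha|\mathcal B|$ solutions have $\lambda=M$.

At most $\alpha|\mathcal B_0|$ solutions have $\mu=M$. Indeed, such a solution is determined by $B_0(Z)$ and by the solution $Z\cup\{h\in Z^*:\om h\in B^*\setminus B_0(Z)\}$, which has $\lambda=\mu=M$.

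Since $f$ interchanges the two counts, we obtain $\mathcal B_0=\mathcal B$. Now $XA\subseteq Z^*$ gives $B\in\mathcal B$, so $B=B_0(Z)$ for a solution $Z$. The conclusions follow from $1\in Z$ and $A\subseteq ZC$.
\end{proof}

\begin{lemma}\label{cancel}
Let $y,v\in H$. \textup{(i)} If $\om yv=\om$, then $\om y=\om$. \textup{(ii)} If $\om y=\om v\ne\om$, then $y=v$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{swap} with $C=U_v$. For (i), take $A=\{1,y,v\}$ and $B=\{\om y,\om v\}$. Then $\om y=\om$ or $\om v=\om$. In the latter case $v$ acts trivially, so again $\om y=\om$.

For (ii), suppose first that $\om y^2=\om y$. Taking $A=U_y$ and $B=\{\om\}$, we get $y=hv$ with $h\in U_yU_v$ and $\om h=\om$. Then $h=1$ and $y=v$. Otherwise, take $A=U_y^2$ and $B=\om U_{y^2}$, and assume $y\ne v$. We get $y=hv$ with $1\ne h\in U_y^2U_v$ and $\om h\in B$. By (i), $\om h=\om y^2\ne\om$. Hence $\om y^3=\om y$ and $\om y^4=\om y^2$. The first case now gives $h=y^2=y^4=v^2$. So $y=y^2v$, and exchanging the roles of $y$ and $v$ gives $v=y^2y=y^4v=y$, a contradiction.
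\end{proof}

By (i), $\om$ lies on no cycle of length greater than $1$. So $y$ flips $\om$ if and only if $y$ is reversed and $\om\gen y$ is infinite. This condition is symmetric in $H$ and $K$, as $|\om U_y^j|=|\tom U_b^j|$. Combining Lemma \ref{cancel} in $K$ with Eq.~\eqref{back}, we also obtain, for all $h,v\in K$,
\begin{equation}\label{exact}
u-1\notin uK,\qquad\text{and}\qquad uh=uv\ne u\implies h=v.
\end{equation}

\begin{proposition}\label{val}
The reversed element $x$ is a valuation element.
\end{proposition}

\begin{proof}
Lemma \ref{cancel} shows that $\om y=\om$ implies $xy=x$, and then it gives (V3) and (V4). For visible $y$ we have $\om yx=\om xy\ne\om$, which gives (V1). In proving (V2), we may assume that $p:=\om y$ is neither $\om$ nor $\om+1$, since otherwise $x=xy$ or $x=y$.

\case{Case 1} $y$ does not flip $\om$. Put $w:=g^{-1}(ab)$. As $uab=\theta(p-1)\ne u$, the element $w$ moves $\om$. If it does not flip $\om$, then $\om w=p-1$, so $y=xw$. If it does, put $q:=\om w-1$. Since $x$ flips $q$, we have $\theta(q)b=\theta(\om w)ab=u$, and in particular $q\ne\om$. Now $\theta_{U_y}(\om)=u\in\theta_{U_y}[qU_y]$. So $qy=\om$, and hence $x=wy$.

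\case{Case 2} $y$ flips $\om$. By symmetry, it suffices to prove that $b\in aK$ or $a\in Kb$. Use the finite construction in the proof of Proposition \ref{transfer}, with $h_j=y^j$ for $0\le j\le9$, and with $\mathcal Y$ consisting of all subsets of $U_y^3$ that contain $1$. By taking $S_0$ wide enough and translating the other sets, arrange that $\max S_j=n-j$ for some $n$. Let $X$ and $\theta_0$ be the resulting set and map. The proof of Lemma \ref{flip}(i)--(iii) for $p_0,\dots,p_9$ uses Eq.~\eqref{theta} only at these points and for $Y\in\mathcal Y$. So $\theta_0(p_{j+1})b=\theta_0(p_j)$ for $j<9$.

The points $q_j:=\theta_0(p_j+n-j)$ lie in $\tom X'$ and satisfy $q_{j+1}b=q_j+1$. Every point of $\tom X'$ lies in some $q_j+\NN$. By Lemma \ref{cancel}(i), it follows that $\tom=q_k$ for some $k$. If $k<9$, write $q_{k+1}=\tom h$; then $a=hb$ by Lemma \ref{cancel}(ii). If $k=9$, write $q_8=\tom h$; then $b=ah$.
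\end{proof}

\begin{proposition}\label{sign}
Let $y\in I(x)$. Then either $(x,y)$ is good, or $y$ is not reversed and one of the equalities $ac=b$ and $cb=a$ holds.
\end{proposition}

\begin{proof}
If $\om y=\om$, then $z=x$, and $ab\in\{a,b\}$ by Lemmas \ref{shape}, \ref{orbit}(ii), and \ref{cancel}. So assume that $y$ moves $\om$, and put $p:=\om y$. Then $z$ also moves $\om$, to $p+1$.

\case{Case 1} $y$ is not reversed, so $\theta(p+1)=ub-1$. If $z$ does not flip $\om$, then $uac=ub$, and $ac=b$ by Eq.~\eqref{exact}. If it does, then $ubc=ua$, so $bc=a$. In this event $c$ is reversed and $\tom\gen c$ is infinite. Hence $b\in I(c)$, and $cb=bc=a$ by (V1).

\case{Case 2} $y$ is reversed. We first show that all powers of $y$ are visible, using (V1) and (V2). If $x=wy$, then $x^j=w^jy^j$, and we are done. If $y=xw$, then $y^j=x^jw^j$, so all powers of $x$ are visible for $y$. As $yx=xy\ne y$, Lemma \ref{cancel} for $y$ shows that the elements $y^jx^i$ ($i\in\NN$) are distinct. So again $y^j\in I(x)$.

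By Lemma \ref{cancel}, $\om\gen y$ is now infinite, and thus $\theta(p)b=u$. If $z$ did not flip $\om$, we would have $ucb=u-1$, contrary to Eq.~\eqref{exact}. So $q:=\theta(p+1)$ satisfies $qc=u=qab$. The set $qc\gen b=u\gen b$ is infinite, whence $c\in I(b)$. Also $c\in I(a)$. By (V1), $uab=qcab=qabc=uc$, and therefore $c=ab$.
\end{proof}

\section{The pullback on tame pairs}

We call a pair $(x,y)$ \textsf{tame} if the following hold for large $N$:
\begin{itemize}
\item if $x$ is reversed, then $x^{N+1}y=x^Ny$ and $a^{N+1}b=a^Nb$;
\item if $y$ is reversed, then $xy^{N+1}=xy^N$ and $ab^{N+1}=ab^N$.
\end{itemize}
This notion is symmetric and self-dual. It passes to $(x^i,y^j)$ for $1\le i<\ord x$ and $1\le j<\ord y$.

\begin{lemma}\label{eventual}
If $(x,y)$ is tame and both $\gen xy$ and $\gen ab$ are infinite, then $a^Nc=a^{N+1}b$ for large $N$.
\end{lemma}

\begin{proof}
By tameness, $x$ is not reversed. Suppose that $z$ is reversed, and for this paragraph let $\om$, $\theta$, and $u$ be attached to $z$. Since $z\notin\{x,y\}$, Lemma \ref{cancel}(ii) shows that $x$ moves $\om$ and $y$ moves $\om x$. The element $x$ does not flip $\om$. If $y$ flipped $\om x$, then $\om x\gen y$ would be infinite or a cycle. In the first case $y$ would be reversed, contrary to tameness. In the second, $\om y^d=\om$ for some $d\ge1$, so $y$ would act trivially. Hence $uab=\theta(\om+1)=u-1$, contradicting Eq.~\eqref{exact}.

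So $z$ is not reversed, and we return to the objects attached to $x$. Let $h\in\{y,z\}$, with $g(h)$ visible. Then $\theta(\om h)=ug(h)$. This follows from Eq.~\eqref{back} if $h$ does not move $\om$. If $h$ moves $\om$, it follows from Lemma \ref{straight}, unless $h=y$ is reversed; and then tameness prevents $y$ from flipping $\om$. Consequently, if $c$ is visible, then $uc=\theta(\om y)+1=uab$, and Eq.~\eqref{back} gives the result.

Suppose that $c$ is not visible. Lemma \ref{orbit}(ii) gives $xz=x$. So $\om y=\om-1$, and hence $\tom b=\tom-1$. In particular, $x\gen y$ and $a\gen b$ are infinite, and all $a^ib^j$ are visible. If $c\gen b$ were infinite, the dual of the previous paragraph would give $cb^N=ab^{N+1}$, making $c$ visible. So the dual of Lemma \ref{orbit}(ii) yields $zy=y$. But then $U_xU_zU_y=U_xU_y$, so $c\in U_aU_b$ is visible after all.
\end{proof}

\begin{lemma}\label{box}
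If $(x,y)$ is tame, then $c\in\gen a\gen b$.
\end{lemma}

\begin{proof}
We may assume $z\notin\{x,y\}$. By Lemma \ref{orbit}(ii), the sets $\gen xy$ and $\gen ab$ are then both finite or both infinite, and dually. Put $w:=g^{-1}(ab)$, $A:=U_x^N$, and $B:=U_y^N$, with $N$ large. Either $x^Nz=x^iz$ for some $i<N$, or $x^Nz=x^Nw$ by Lemma \ref{eventual} for $f^{-1}$. The dual statement holds too. Hence
\[
AU_zB\subseteq AU_wB,\qquad\text{and by symmetry}\qquad A'U_{ab}B'\subseteq A'U_cB'.
\]
If $AU_zB=AU_wB$, then $c\in A'U_{ab}B'$ and we are done. Otherwise, no solution of $AZB=AU_zB$ contains $w$, and $Z\mapsto Z\cup\{w\}$ injects these solutions into those of $AZB=AU_wB$. The same argument in $K$ gives an injection in the opposite direction. So the first map is onto. The preimage of $U_w$ is $\{1\}$, whence $AU_zB=AB$ and $c\in A'B'$.
\end{proof}

\begin{proposition}\label{tame}
Every tame pair $(x,y)$ is good.
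\end{proposition}

\begin{proof}
By symmetry, it suffices to prove that $c=ab$ when $z\notin\{1,x,y\}$. As in Lemma \ref{box}, corresponding orbits in $H$ and $K$ are then both finite or both infinite. Lemma \ref{cyclic} and (F2) settle the case where $x\in\gen y$ or $y\in\gen x$, so we exclude it.

\case{Case 1} $z\in\gen x\cup\gen y$. By duality, let $z=y^k$ with $2\le k<\ord y$.

Suppose that $y$ has infinite order. The set $T:=\{1,y,y^{2k-1}\}$ satisfies $U_xT=U_x(T\cup\{z\})$, and $y$ is not reversed, by tameness. So $b^k$ equals $ab$ or $ab^{2k-1}$. The dual of Lemma \ref{eventual} gives $ab^{N+1}=b^{N+k}$, which excludes the second option.

Now let $y$ have finite order. The dual of Lemma \ref{orbit}(i) gives $ab\in\gen b\cup\{a\}$. As $U_x(\gen y\setminus\{z\})=U_x\gen y$, left multiplication by $U_a$ is not injective on $\Pf(\gen b)$; so $ab\notin\{a,b\}$. Also $ab\ne1$, since $a\notin\gen b$. Thus $ab=b^l$ with $2\le l<\ord b$, and the situation is symmetric. If $\ord y=3$, we are done. Otherwise $g$ is an isomorphism on $\gen y$.

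If $y^k$ is outside the kernel, put $J_i:=\{1\}\cup y^i\gen y$. This set is the product of the $U_v$ with $v\in J_i$, so $J_i'=g[J_i]$. From $U_xU_yJ_k=U_xU_yJ_{k+1}$ we get $b^k\in\{1,a,b,b^l\}\cup b^{k+1}\gen b$, and so $k=l$. By symmetry, we may assume that $y^k$ and $b^l$ both lie in the kernels.

Let $e$ be the identity of the kernel of $\gen y$. Then $xe=y^{k-1}e$ and $ag(e)=b^{l-1}g(e)$, so it suffices to show that $g(xe)=ag(e)$. This is clear if $xe=e$ and $ag(e)=g(e)$. By symmetry, assume $xe\ne e$. Then $e$ and $z$ lie on $x$-cycles of length at least $2$, so $x$ is not reversed. If $e\notin\gen x$, apply Proposition \ref{cycle}. If $e\in\gen x$, then $1,x,e,xe$ are distinct because $x\notin\gen y$, and Lemma \ref{cyclic}(ii) applies.

\case{Case 2} $z\notin\gen x\cup\gen y$, and neither $\gen xz$ nor $z\gen y$ is a cycle of length at least $2$. By Lemma \ref{box}, $c=a^kb^l$. Every such expression has $k,l\ge1$; choose one with $l$ minimal, and then with $k$ minimal. Note that $ab\notin\gen a\cup\gen b$, since otherwise $\gen a\gen b=\gen a\cup\gen b$. Applying Lemma \ref{box} for $f^{-1}$ to $(a,b)$ and to $(a^k,b^l)$, we get
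\[
w:=g^{-1}(ab)\in\gen xz\gen y\quad\text{and}\quad z=x^{ki}y^{lj}\ \text{ for some }i,j\ge1.
\]
Suppose $k\ge2$. Every $h\in\gen xz\gen y$ satisfies $h=x^{ki-1}hy^{lj-1}$, so left multiplication by $x$ is injective on this set. If $\gen xy$ is infinite, then $x^Nw=x^Nz$ by Lemma \ref{eventual}, and $w=z$ as desired. If it is finite, then $\gen xz$ is a cycle, so $xz=z$. Lemma \ref{orbit}(i) now gives $a^2b=ab$ or $a^2b\in\gen a$, contradicting the minimality of $k$ or of $l$. If $k=1$ and $l\ge2$, the dual argument gives $w=z$, or $ab^2=ab$, or $ab^2\in\gen b$. The last two options are again impossible. So $c=ab$.

\case{Case 3} $z\notin\gen x\cup\gen y$, and one or both of $\gen xz$ and $z\gen y$ are cycles of length at least $2$. We use induction on the number of such cycles. By duality, let $\gen xz$ be a cycle of length $d\ge2$; then $x$ is not reversed. If $y$ lies on this cycle, apply Proposition \ref{cycle}. Otherwise $|\gen xy|=d+1\le\ord x$. The element $v:=x^dy$ lies on the cycle, is fixed by $x^d$, and satisfies $xv=z$. Moreover, $vy^j=v$ if and only if $zy^j=z$. The previous cases or the induction hypothesis therefore apply to $(x^d,y)$, and give $g(v)=a^db$. By Proposition \ref{cycle}, $c=a^{d+1}b$ lies on an $a$-cycle of length $d$ disjoint from $\gen a$. By Lemma \ref{orbit}(i), $|\gen ab|=d+1$. So $ab$ lies on that cycle, and $ab=a^{d+1}b=c$.
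\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $H$ and $K$ be arbitrary monoids, and let $g$ be the pullback of an isomorphism $f\colon\Pf(H)\to\Pf(K)$.
\begin{enumerate}
\item If Eq.~\eqref{good} fails for $x,y\in H$, then $f$ reverses exactly one of $x$ and $y$, and
\[
g(x)g(xy)=g(y)\quad\text{or}\quad g(xy)g(y)=g(x).
\]
In particular, $g$ is a weak isomorphism if $f$ reverses no element.
\item Every element reversed by $f$ is a valuation element of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Proposition \ref{val}. For (i), suppose that $(x,y)$ is not good. By Proposition \ref{tame} and duality, we may assume that $x$ is reversed and that $\gen xy$ or $\gen ab$ does not end in a fixed point. If $\gen xy$ is infinite, apply Proposition \ref{sign}. Otherwise $\gen ab$ is finite too, or Lemma \ref{orbit}(ii) for $f^{-1}$ would make the pair good. By Lemma \ref{orbit}(i) and (iii), $\gen xy$ is then a cycle of length $d\ge2$, and Proposition \ref{cycle} gives $ac=b$. If $y$ were reversed, then $x\in I(y)$ because $x^dy=y$, and the dual of Proposition \ref{sign} would make the pair good.
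\end{proof}

\begin{corollary}\label{cor}
Let $H$ be a monoid without valuation elements, and let $K$ be any monoid. Then the pullback of every isomorphism $\Pf(H)\to\Pf(K)$ is a weak isomorphism. Hence $\Pf(H)\cong\Pf(K)$ if and only if $H$ and $K$ are weakly isomorphic. The hypothesis on $H$ holds in each of the following cases.
\begin{enumerate}
\item For each $x\in H$ there is $n\ge1$ with $x^n\in x^nHx^n$. This includes all torsion monoids and all regular monoids.
\item $H$ is cancellative, and it has a non-trivial unit or has no central element of infinite order.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the last assertion needs proof. Suppose that $x$ is a valuation element. In case (i), write $x^n=x^nyx^n$. Then $y\in I(x)$, so (V1) gives $x^n=x^n(x^ny)$. Cancelling $n-1$ times by (V3), we get $x=x\cdot x\cdot x^{n-1}y$. Now (V4) gives $x^2=x$, which is absurd. In case (ii), $I(x)=H$. So $x$ is central by (V1), and the unit group is trivial by (V4).
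\end{proof}

If $H$ and $K$ are both cancellative, the pullback in Corollary \ref{cor} is an isomorphism. This recovers \cite[Theorem 5.1]{TY} and \cite[Theorem 3.1(i)]{P}. The examples in \cite{R1} show that the hypothesis on $H$ cannot be omitted. Without it, we still have the following.

\begin{corollary}
Let $f_i\colon\Pf(H)\to\Pf(K_i)$, $i=1,2$, be isomorphisms that reverse the same elements of $H$. Then $K_1$ and $K_2$ are weakly isomorphic.
\end{corollary}

\begin{proof}
The isomorphism $f_2\circ f_1^{-1}$ reverses no element.
\end{proof}

Thus every monoid $K$ with $\Pf(K)\cong\Pf(H)$ is determined, up to weak isomorphism, by $H$ and a set of valuation elements of $H$. We have not determined which sets occur for a general $H$. This is the part of Question \ref{q} that we leave open; for commutative cancellative monoids, see \cite{R3}.

\begin{thebibliography}{99}
\bibitem{BG} P.-Y. Bienvenu and A. Geroldinger, \emph{On algebraic properties of power monoids of numerical monoids}, Israel J. Math. \textbf{265} (2025), 867--900.
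\bibitem{By} R. D. Byrd, J. T. Lloyd, F. D. Pedersen, and J. W. Stepp, \emph{The automorphism group of some semigroups}, Fund. Math. \textbf{124} (1984), 187--195.
\bibitem{DL} M. Damele and A. Loi, \emph{The Tamura--Shafer problem for monoids}, arXiv:2611.27457.
\bibitem{FT} Y. Fan and S. Tringali, \emph{Power monoids: A bridge between factorization theory and arithmetic combinatorics}, J. Algebra \textbf{512} (2018), 252--294.
\bibitem{P} Y. Peng, Liu Jing, and LuFeiFan, \emph{Isomorphisms between the reduced finitary power monoids of groups}, arXiv:2612.47892.
\bibitem{R1} B. Rago, \emph{A counterexample to an isomorphism problem for power monoids}, Proc. Amer. Math. Soc. \textbf{154} (2026), 1855--1858.
\bibitem{R2} B. Rago, \emph{The automorphism group of reduced power monoids of finite abelian groups}, arXiv:2510.17533.
\bibitem{R3} B. Rago, \emph{The isomorphism problem for reduced finitary power monoids}, arXiv:2601.22469.
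\bibitem{TY1} S. Tringali and W. Yan, \emph{A conjecture by Bienvenu and Geroldinger on power monoids}, Proc. Amer. Math. Soc. \textbf{153} (2025), 913--919.
\bibitem{TY2} S. Tringali and W. Yan, \emph{On power monoids and their automorphisms}, J. Combin. Theory Ser. A \textbf{209} (2025), 105961.
\bibitem{TY} S. Tringali and W. Yan, \emph{Torsion groups and the Bienvenu--Geroldinger conjecture}, Bull. London Math. Soc. \textbf{58} (2026), e70439; arXiv:2601.19592.
\end{thebibliography}
\end{document}
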